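\documentclass[10pt]{article}
\usepackage{latexsym,amsthm,amsmath,amssymb,url}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{rrule}{Reduction Rule}

\newcommand{\atb}{{\sc Signed Max Cut ATB}}
\newcommand{\tb}{\textsf{tb}}
\newcommand{\pt}{\textsf{pt}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}

\title{Weighted Maximum Balanced Subgraph Problem\\ Parameterized Above Spanning Tree Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $G$ be a connected signed graph with $n$ vertices and positive integer edge weights $w$. By a theorem of Poljak and Turz\'{i}k, $G$ has a balanced subgraph of weight at least $\frac{w(G)}{2}+\frac{w(T)}{4}$, where $T$ is a minimum spanning tree. Gutin and Yeo strengthened this bound for {\sc Max Cut} by allowing any depth-first search (DFS) tree in place of $T$. Gutin and Mnich asked how hard it is to exceed such bounds by $\frac k4$, where $k$ is the parameter.

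We associate a lower bound with every rooted spanning tree of $G$ and show that one can decide in time $n^{O(k^2)}$, up to a polynomial factor, whether it can be exceeded by $\frac k4$. This is optimal. For unsigned graphs and DFS trees the problem is already W[1]-hard, and it has no $f(k)n^{o(k^2)}$-time algorithm unless the Exponential Time Hypothesis fails. Above the DFS bound, the problem becomes fixed-parameter tractable when the weights or the clique number are bounded. It is also fixed-parameter tractable above the Poljak-Turz\'{i}k bound, with arbitrary integer weights and signs, which answers a question of Crowston, Gutin, Jones and Muciaccia. Above the maximum matching bound it is NP-hard for $k=1$. Our algorithms rewrite a cut as a height function on a tree. In these coordinates, an instance close to the bound is a convex problem once $O(k^2)$ heights are fixed.
\end{abstract}

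\section{Introduction}

A {\em weighted signed graph} is a simple graph $G=(V,E)$ whose edges each carry a sign, $+$ or $-$, and a positive integer weight $w(e)$. A partition of $V$ into two parts {\em satisfies} the positive edges inside the parts and the negative edges between them. A subgraph is {\em balanced} if some partition satisfies all of its edges \cite{Harary}. We write $w(H)$ for the total weight of a subgraph $H$, and $\beta(G)$ for the largest weight of a balanced subgraph. If all edges are negative, then $\beta(G)$ is the weight of a maximum cut. Throughout, $G$ is connected and has $n$ vertices.

Poljak and Turz\'{i}k \cite{PT} proved that $\beta(G)\ge \pt(G):=\frac{w(G)}{2}+\frac{w(T)}{4}$, where $T$ is a minimum spanning tree. For unweighted cuts this is the Edwards-Erd\H{o}s bound \cite{Edwards}. Crowston, Jones and Mnich \cite{CJM} showed that unweighted {\sc Max Cut} parameterized above this bound is fixed-parameter tractable (FPT)\footnote{For parameterized complexity and the Exponential Time Hypothesis (ETH), see \cite{Cygan}.}. Crowston, Gutin, Jones and Muciaccia \cite{CGJM} extended the result to signed graphs and gave a kernel with $O(k^3)$ vertices, which Etscheid and Mnich \cite{EM} reduced to $O(k)$. The paper \cite{CGJM} closes by asking for the complexity of the weighted problems, both signed and unsigned. Lill, Petrova and Weber \cite{LPW} settled the unsigned case with a $2^{O(k)}(|V|+|E|)$-time algorithm.

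With weights, however, $\pt(G)$ is not the best available guarantee. Gutin and Yeo \cite{GY} showed that there are cuts of weight at least
\[
\frac{w(G)}{2}+\frac{w(D)}{4}\qquad\text{and}\qquad \frac{w(G)}{2}+\frac{w(M)}{2}
\]
for every DFS tree $D$ and every matching $M$. We call these the {\em DFS bound} and the {\em matching bound}. The DFS bound is never below $\pt(G)$. They also showed that in a triangle-free graph $D$ may be any spanning tree. Gutin and Mnich \cite[Open Problem 2]{GM} asked for the parameterized complexity of weighted {\sc Max Cut} above the known lower bounds. As far as we know, it has been determined only for $\pt(G)$.

The algorithms of \cite{CGJM,CJM,EM,LPW} all delete $O(k)$ vertices to leave a forest of cliques. This cannot work for the DFS bound. Take a path and add up unit-weight cliques, one on each of some segments with an odd number of vertices. Whenever these cliques cover the path, the resulting graph meets the DFS bound exactly (Corollary \ref{cor:tight}). If we use all segments with three vertices, then the weights are $1$ and $2$, the optimum is $\pt(G)+\frac{n-3}{4}$, and $\Omega(n)$ deletions are needed to reach a forest of cliques. Longer segments give unbounded treewidth.

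We therefore take a different route. We define a {\em tree bound} for every rooted spanning tree of a signed graph; both spanning tree bounds of \cite{GY} are special cases. Our main result is that, for each fixed $k$, one can decide in polynomial time whether a tree bound can be exceeded by $\frac k4$. The running time\footnote{The $O^*$-notation suppresses factors polynomial in the length of the input. Weights are written in binary.} is $O^*(n^{O(k^2)})$ (Theorem \ref{thm:xp}). Under ETH the quadratic exponent is optimal, even for the DFS bound in unsigned graphs (Theorem \ref{thm:hard}). Together with our other results this gives the following classification. Each line holds both for signed graphs and for {\sc Max Cut}.

\begin{center}
\begin{tabular}{l|l|l}
Guarantee & Complexity & Reference\\ \hline
Poljak-Turz\'{i}k bound & FPT & Corollary \ref{cor:pt}\\
DFS bound, bounded weights or cliques & FPT & Theorem \ref{thm:fpt}\\
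DFS bound; any tree bound & $n^{\Theta(k^2)}$, W[1]-hard & Theorems \ref{thm:xp}, \ref{thm:hard}\\
Maximum matching bound & NP-hard for $k=1$ & Theorem \ref{thm:matching}
\end{tabular}
\end{center}

\noindent The unsigned case of the first line is the theorem of \cite{LPW}, whose algorithm is faster than ours in that case.

The method is a change of variables. We encode a partition by values $\pm1$ and sum them along the paths from the root of the tree. This produces a {\em height function} $h$, and four times the gain over the tree bound takes the form $\sum\mu(ab)\bigl(1-(h(a)-h(b))^2\bigr)$. The terms with $\mu(ab)\ge0$ can be optimized together by one minimum cut computation. There may be arbitrarily many other terms, but we prove that in a minimal solution the ones that contribute are covered by $O(k^2)$ vertices. The proof contracts the solution by a random factor with a suitably chosen density.

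Several ingredients are standard. Minimum cuts were used for quadratic and convex objectives in \cite{PR,Ishikawa}. Rounding with a common random threshold is familiar from discrete convex analysis \cite{Murota}. The fact that a sum of an odd number of signs has square at least $1$ is the odd clique inequality for cuts \cite{BM}.

\section{Terminology, Notation and Preliminaries}\label{sec:prelim}

Let $D$ be a rooted spanning tree of $G$, and let $p(v)$ denote the parent of $v$. Vertices with the same parent are {\em siblings}. An edge between siblings forms a triangle with their parent. This triangle is {\em positive} if it has an even number of negative edges, and {\em negative} otherwise. Let $\sigma(D)$ be the weight of the edges between siblings whose triangle is positive, minus the weight of those whose triangle is negative. The {\em tree bound} is
\[
\tb(G,D)=\frac{w(G)}{2}+\frac{w(D)+\sigma(D)}{4}.
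\]
We call $D$ a {\em DFS tree} if every edge of $G$ joins a vertex to one of its ancestors. If $D$ is a DFS tree or $G$ is triangle-free, then $\sigma(D)=0$.

\begin{center}
\fbox{~\begin{minipage}{0.85\textwidth}
{\sc Signed Max Cut Above Tree Bound} (\atb)

\smallskip
\emph{Instance}: A connected weighted signed graph $G$, a rooted spanning tree $D$ of $G$, and an integer $k\ge1$, which is the parameter.

\smallskip
\emph{Question}: Is $\beta(G)\ge \tb(G,D)+\frac k4$?
\end{minipage}~}
\end{center}

{\em Switching} a vertex set reverses the signs of the edges leaving it. It preserves $\beta(G)$ and the signs of triangles, and hence $\tb(G,D)$. By switching subtrees we may assume that all edges of $D$ are negative. Put $c(uv)=w(uv)$ for a negative edge, $c(uv)=-w(uv)$ for a positive edge, and $c(uv)=0$ for a non-edge. The partition described by $x\in\{-1,1\}^V$ then satisfies edges of total weight
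\begin{equation}\label{eq:weight}
\frac{w(G)}{2}-\frac12\sum_{\{u,v\}}c(uv)x_ux_v .
\end{equation}

Extend $D$ to a tree $\hat D$ by adding a new element $o$ as the parent of the root. The elements of $U=V\cup\{o\}$ are called {\em nodes}. Let $U_0$ and $U_1$ consist of the nodes at even and at odd distance from $o$, respectively.

\begin{definition}
A {\em height function} is a map $h:U\to\mathbb Z$ that is even on $U_0$, odd on $U_1$, and satisfies $|h(v)-h(p(v))|=1$ for all $v\in V$. It describes the partition given by $x_v=h(v)-h(p(v))$.
\end{definition}

Every partition is described by exactly one height function with $h(o)=0$. By a {\em pair} we always mean an unordered pair $ab$ of nodes at distance at least $2$ in $\hat D$. It is {\em even} or {\em odd} according to this distance. The set of even pairs is $\cE$.

\begin{lemma}\label{lem:identity}
In polynomial time we can assign an integer $\mu(ab)$ to each pair so that the partition described by a height function $h$ satisfies edges of total weight $\tb(G,D)+\frac{\gamma(h)}4$, where
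\[
\gamma(h)=\sum_{ab}\mu(ab)\bigl(1-(h(a)-h(b))^2\bigr).
\]
If $D$ is a DFS tree, then $\mu(ab)=0$ unless one of $a,b$ is an ancestor of the other.
\end{lemma}
\begin{proof}
For a pair $ab$, let $P_{ab}$ be the set of $v\in V$ such that the edge $vp(v)$ lies on the path from $a$ to $b$ in $\hat D$. For distinct $u,v\in V$, let $\epsilon(uv)=1$ if one is an ancestor of the other, and $\epsilon(uv)=-1$ otherwise. Summing $x$ along the two branches of the path gives
\[
(h(a)-h(b))^2=|P_{ab}|+2\sum_{\{u,v\}\subseteq P_{ab}}\epsilon(uv)x_ux_v .
\]
Define $\mu$ by the equations
\begin{equation}\label{eq:mu}
\sum_{ab:\ u,v\in P_{ab}}\mu(ab)=\epsilon(uv)c(uv)\qquad(u,v\in V,\ u\ne v).
\end{equation}
Exactly one path of $\hat D$ has $up(u)$ and $vp(v)$ as its end edges, and all other paths containing both are longer. So (\ref{eq:mu}) has a unique solution, which is integral and is found by treating the paths in order of decreasing length. For a DFS tree the right-hand side is zero whenever $\epsilon(uv)=-1$, and the same induction gives the last claim.

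The path from $a$ to $b$ has two consecutive edges in $|P_{ab}|-1$ places. These correspond to the sets $\{u,v\}\subseteq P_{ab}$ consisting of a parent and its child, or of two siblings. Summing (\ref{eq:mu}) over all sets of these two kinds gives $\sum\mu(ab)(|P_{ab}|-1)=w(D)+\sigma(D)$. Hence $\gamma(h)=-w(D)-\sigma(D)-2\sum c(uv)x_ux_v$, and we conclude by (\ref{eq:weight}).
\end{proof}

Let $\gamma^*$ be the maximum of $\gamma$. A {\em solution} is a height function with $\gamma(h)\ge k$. A pair is {\em convex} if $\mu(ab)>0$ and {\em concave} if $\mu(ab)<0$. An odd pair is {\em stretched} by $h$ if $|h(a)-h(b)|\ge3$. Odd pairs that are not stretched contribute nothing to $\gamma(h)$. For a set $\mathcal F$ of pairs, $\mu(\mathcal F)$ is the sum of their coefficients. For disjoint node sets $X,Y$, we write $\mu(X,Y)$ for the sum over the pairs with one node in each.

Let $A\subseteq U_0$ and $B\subseteq U_1$, with no edge of $\hat D$ between them. Let $h_{A,B}$ be the height function equal to $2$ on $A$, to $0$ on $U_0\setminus A$, to $-1$ on $B$, and to $1$ on $U_1\setminus B$. If $\cE'$ is the set of even pairs with exactly one node in $A\cup B$, then
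\begin{equation}\label{eq:test}
\gamma(h_{A,B})=\mu(\cE)-4\mu(\cE')-8\mu(A,B).
\end{equation}

The next proof uses the decomposition of a DFS tree into two star forests, as in \cite{GY}.

\begin{lemma}\label{lem:even}
We have $\gamma^*\ge0$ and $\sum_{ab\in\cE}|\mu(ab)|\le4(\gamma^*)^2$.
\end{lemma}
\begin{proof}
Given $s\in\{-1,1\}^U$, let $A$ and $B$ be the sets of nodes of $U_0$ and $U_1$ at which $s=-1$. Averaging (\ref{eq:test}) for $h_{A,\emptyset}$ and $h_{\emptyset,B}$ gives $\gamma^*\ge\sum_{ab\in\cE}\mu(ab)s_as_b$.

Let $F$ be the graph formed by the even pairs with $\mu(ab)\neq0$. It has no isolated nodes; let $z$ be its order. Let $F'$ be a union of node-disjoint induced stars of $F$. Choose $s$ so that $\mu(ab)s_as_b>0$ on the edges of $F'$, and then multiply each star and each remaining node by an independent random sign. Taking expectations gives $\gamma^*\ge\sum_{ab\in F'}|\mu(ab)|\ge0$.

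A spanning DFS forest of $F$ has at least $z/2$ edges. Dividing them by the parity of the depth of the upper end gives two such unions of stars, so $z\le4\gamma^*$. Every matching of $F$ is also such a union, and the edges of $F$ can be partitioned into at most $z$ matchings. The lemma follows.
\end{proof}

\begin{corollary}\label{cor:tight}
For every rooted spanning tree $D$ we have $\beta(G)\ge\tb(G,D)$. Equality holds if and only if $\mu$ is zero on all even pairs and nonnegative on all odd pairs.
\end{corollary}
\begin{proof}
The inequality is $\gamma^*\ge0$. If the condition holds, then no term of $\gamma$ is positive. Conversely, let $\gamma^*=0$. Then $\mu$ vanishes on $\cE$ by Lemma \ref{lem:even}, and (\ref{eq:test}) with singletons $A,B$ shows that no odd pair is concave.
\end{proof}

Call $X\subseteq U$ {\em admissible} if it contains $o$ and both nodes of every even pair with $\mu(ab)\ne0$. For such $X$, let $\gamma_X$ be obtained from $\gamma$ by omitting the concave pairs disjoint from $X$. The omitted pairs are odd, so their terms are nonnegative. Thus
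\begin{equation}\label{eq:relax}
\gamma_X(h)\le\gamma(h),\ \text{ with equality if $X$ meets every concave pair stretched by $h$.}
\end{equation}

The following lemma is an instance of the construction in \cite{Ishikawa}.

\begin{lemma}\label{lem:cut}
Let $X$ be admissible and let $g:X\to\{-n,\dots,n\}$ satisfy $g(o)=0$. In polynomial time we can maximize $\gamma_X$ over the height functions extending $g$, or find that there are none.
\end{lemma}
\begin{proof}
We may assume that $g$ has the right parities. We minimize
\[
-\gamma_X(h)+\Lambda\sum_{v\in V}\bigl((h(v)-h(p(v)))^2-1\bigr)
\]
over all extensions $h:U\to\{-n,\dots,n\}$ with the right parities. Take $\Lambda$ larger than twice any value of $|\gamma_X|$. Then every minimizer is a height function, provided that some extension is.

For $v\notin X$, introduce a $0/1$ variable $t_{v,j}$ for each possible value $j$ of $h(v)$ other than the smallest, meaning that $h(v)\ge j$. Every function of $h(v)$ alone is an affine expression in these variables, and the expression for $h(v)$ itself has positive coefficients. The only terms involving two nodes outside $X$ are products $h(a)h(b)$ with negative coefficients. Enforce consistency by adding large multiples of $t_{v,j+2}(1-t_{v,j})$. We obtain a quadratic polynomial in $0/1$ variables in which no product of two variables has a positive coefficient. Such a polynomial is minimized by one minimum cut computation \cite{PR}.
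\end{proof}

\section{Polynomial-Time Solvability for Fixed $k$}\label{sec:xp}

In this section $D$ is an arbitrary rooted spanning tree. We first give two rules that recognize {\sc Yes}-instances. We then show that, when neither applies, equality holds in (\ref{eq:relax}) for a minimal solution and a set $X$ of size $O(k^2)$. Put
\[
L=26k^2 .
\]

\begin{rrule}\label{rule:even}
If $\sum_{ab\in\cE}|\mu(ab)|>4k^2$, answer {\sc Yes}.
\end{rrule}

\begin{rrule}\label{rule:rect}
If $\mu(A,B)\le-L$ for some $A\subseteq U_0$ and $B\subseteq U_1$, answer {\sc Yes}.
\end{rrule}

An instance is {\em reduced} if neither rule applies.

\begin{lemma}\label{lem:safe}
Both rules answer correctly. If Rule \ref{rule:rect} applies, then it applies with sets $A,B$ of size at most $L$, all of whose nodes lie in concave odd pairs.
\end{lemma}
\begin{proof}
{\bf Rule \ref{rule:even}:} This follows from Lemma \ref{lem:even}.

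\smallskip\noindent{\bf Rule \ref{rule:rect}:} We may assume that Rule \ref{rule:even} does not apply. Give independent uniform bits to all nodes and to a dummy parent of $o$. Select a node if its bit is $1$ and its parent's bit is $0$. No two adjacent nodes of $\hat D$ are selected. For an odd pair $ab$, the four elements $a,p(a),b,p(b)$ are distinct, so $a$ and $b$ are both selected with probability $\frac1{16}$. Let $A'$ and $B'$ be the selected parts of $A$ and $B$. An even pair contributes $\mu(ab)$ or $-3\mu(ab)$ to (\ref{eq:test}). Hence
\[
\Ex\,\gamma(h_{A',B'})\ge-12k^2-\tfrac12\mu(A,B)\ge k^2\ge k .
\]

For the last claim, choose $A,B$ with $\mu(A,B)\le-L$ and $|A|+|B|$ minimum. Then $\mu(\{a\},B)\le-1$ for each $a\in A$. So $a$ lies in a concave odd pair, and $|A|\le L$ because any $L$ nodes of $A$ would suffice. The same holds for $B$.
\end{proof}

For a height function $h$ and a map $y:U\to\mathbb R$, write $y\preceq h$ if $|y(a)-y(b)|\le|h(a)-h(b)|$ for all nodes $a,b$. A height function for which all these inequalities are equalities is a {\em copy} of $h$; it has the same value of $\gamma$. A solution $h$ is {\em minimal} if it minimizes $\sum_{a,b\in U}|h(a)-h(b)|$ among solutions. In that case
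\begin{equation}\label{eq:min}
\text{every height function $h'\preceq h$ is a copy of $h$ or has $\gamma(h')<k$.}
\end{equation}

The {\em rounding} of $y$ with shift $\xi$ assigns to each $a\in U_i$ the unique integer of parity $i$ in the interval $[y(a)+\xi-1,\,y(a)+\xi+1)$. In a {\em random rounding}, $\xi$ is uniform in $[0,2)$.

\begin{lemma}\label{lem:round}
Let $h$ be a height function, let $y\preceq h$, and let $h'$ be a rounding of $y$. Then $h'$ is a height function and $h'\preceq h$. For nodes $a,b$, put $d=y(a)-y(b)$ and $d'=h'(a)-h'(b)$. Then $|d'-d|<2$, and for a random rounding
\[
\Ex\,(1-d'^2)=\rho^2-d^2,
\]
where $\rho\in[0,1]$ is the distance from $d$ to the nearest integer whose parity is opposite to that of $h(a)-h(b)$.
\end{lemma}
\begin{proof}
The inequality $|d'-d|<2$ is immediate. As $d'$ has the parity of $h(a)-h(b)$, it implies $|d'|\le|h(a)-h(b)|$. In particular, $|d'|=1$ on the edges of $\hat D$.

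In a random rounding each error $h'(a)-y(a)-\xi$ is uniform in $[-1,1)$, so $\Ex\, d'=d$. Let $m$ be an integer of the opposite parity with $|d-m|=\rho$. Then $d'\in\{m-1,m+1\}$. Taking expectations in $(d'-m)^2=1$ gives $\Ex\, d'^2=1+2md-m^2=1+d^2-\rho^2$.
\end{proof}

The next lemma is the key step. Heights in a minimal solution may differ by large amounts. We contract them at random in such a way that every stretched pair gains the same multiple of its coefficient, however far it is stretched.

\begin{lemma}\label{lem:stretch}
Let $h$ be a minimal solution of a reduced instance, and let $\cS$ be the set of pairs stretched by $h$. Then $\mu(\cS)\le L$.
\end{lemma}
\begin{proof}
We may assume that $\cS\ne\emptyset$. Choose $\theta\in[0,1]$ with density $1+\cos\pi\theta$, and let $h'$ be a random rounding of $\theta h$. Put
\[
\tau=\Ex\,\theta^2=\frac13-\frac2{\pi^2}.
\]
Let $\langle t\rangle$ be the distance from $t$ to the nearest even integer. We claim that
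\begin{equation}\label{eq:third}
\Ex\,\langle\theta\delta\rangle^2=\tfrac13\qquad\text{for every integer }\delta\ge2 .
\end{equation}
The function $\theta\mapsto\langle\theta\delta\rangle^2$ is even, has period $2/\delta$ and has mean $\frac13$. Since $\sum_{j=0}^{\delta-1}\cos\pi(\theta+2j/\delta)=0$, its product with $\cos\pi\theta$ has integral zero over $[-1,1]$, and hence over $[0,1]$. This proves (\ref{eq:third}).

By Lemma \ref{lem:round}, a pair $ab$ with $\delta=|h(a)-h(b)|$ contributes
\[
\mu(ab)\bigl(\Ex\rho^2-\tau\delta^2\bigr)-\tau\mu(ab)(1-\delta^2)=\mu(ab)\bigl(\Ex\rho^2-\tau\bigr)
\]
to $\Ex\,\gamma(h')-\tau\gamma(h)$. For an odd pair $\rho=\langle\theta\delta\rangle$, so the last factor is $0$ if $\delta=1$ and $2/\pi^2$ if $\delta\ge3$. For an even pair its absolute value is at most $1$. Since Rule \ref{rule:even} does not apply,
\begin{equation}\label{eq:lower}
\Ex\,\gamma(h')\ge\tau\gamma(h)+\frac{2}{\pi^2}\mu(\cS)-4k^2 .
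\end{equation}

Let $q$ be the probability that $h'$ is a copy of $h$. Take any $ab\in\cS$, with $\delta$ as above. Since $(h'(a)-h'(b))^2\ge1$ always holds,
\[
q(\delta^2-1)\le\Ex\bigl((h'(a)-h'(b))^2-1\bigr)=\tau\delta^2-\tfrac13\le\tau(\delta^2-1).
\]
Thus $q\le\tau$, and (\ref{eq:min}) gives $\Ex\,\gamma(h')\le q\gamma(h)+(1-q)k\le\tau\gamma(h)+k$. Comparing this with (\ref{eq:lower}), we obtain $\mu(\cS)\le\frac{\pi^2}{2}(4k^2+k)\le L$.
\end{proof}

Convex and concave pairs may cancel in $\mu(\cS)$. Rule \ref{rule:rect} limits this cancellation.

\begin{lemma}\label{lem:cover}
Let $h$ be a minimal solution of a reduced instance. Every family $\cM$ of pairwise disjoint concave pairs stretched by $h$ has at most $65L$ members.
\end{lemma}
\begin{proof}
First fix $A\subseteq U_0$ and $B\subseteq U_1$, and let $\cM'$ consist of the members of $\cM$ contained in $A\cup B$. Colour $A\cup B$ randomly with two colours, giving the two nodes of each member of $\cM'$ a common colour and making all other choices independently. Let $A_1,A_2$ and $B_1,B_2$ be the colour classes. A pair between $A$ and $B$ is monochromatic with probability $1$ if it is in $\cM'$, and with probability $\frac12$ otherwise. Since Rule \ref{rule:rect} does not apply,
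\[
-2L\le\Ex\bigl(\mu(A_1,B_1)+\mu(A_2,B_2)\bigr)=\tfrac12\mu(A,B)+\tfrac12\mu(\cM').
\]
The coefficients are integers, so $\mu(\cM')\le-|\cM'|$. Hence
\begin{equation}\label{eq:diag}
|\cM'|\le\mu(A,B)+4L .
\end{equation}

Now give each integer $j$ an independent uniform bit, and select $j$ if its bit is $1$ and the bit of $j-1$ is $0$. Let $A$ and $B$ consist of the nodes of $U_0$ and $U_1$ whose heights are selected. An odd pair lies in $A\cup B$ with probability $\frac1{16}$ if it is stretched, and with probability $0$ otherwise. Taking expectations in (\ref{eq:diag}) gives $|\cM|\le\mu(\cS)+64L$, and Lemma \ref{lem:stretch} completes the proof.
\end{proof}

\begin{theorem}\label{thm:xp}
\atb\ can be solved in time $O^*(n^{O(k^2)})$.
\end{theorem}
\begin{proof}
Compute $\mu$ and test both rules. By Lemma \ref{lem:safe} this takes time $O^*(n^{O(L)})$. If the instance is reduced, enumerate all admissible sets $X$ with $|X|\le130L+8k^2+1$ and all maps $g:X\to\{-n,\dots,n\}$ with $g(o)=0$. Apply Lemma \ref{lem:cut} to each. Answer {\sc Yes} if some maximum is at least $k$, and {\sc No} otherwise.

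A positive answer is correct by (\ref{eq:relax}). Conversely, a {\sc Yes}-instance has a minimal solution $h$ with $h(o)=0$. Let $X$ consist of $o$, the at most $8k^2$ nodes of even pairs with nonzero coefficient, and the nodes of a maximal family of disjoint concave pairs stretched by $h$. By Lemma \ref{lem:cover}, the algorithm considers $X$ together with the restriction of $h$ to $X$. By (\ref{eq:relax}), $\gamma_X(h)=\gamma(h)\ge k$.
\end{proof}

\section{Fixed-Parameter Tractability}\label{sec:fpt}

In this section $D$ is a DFS tree. Let $\Delta(G,D)$ be the maximum of $w(e)-w(uv)$, taken over all edges $uv$ of $G$ and all edges $e$ on the path from $u$ to $v$ in $D$. We say that $(G,D)$ is {\em $d$-bounded} if $\Delta(G,D)\le d$ or $G$ has no clique with more than $d$ vertices. This holds, for example, when all weights are at most $d$.

The algorithm of Theorem \ref{thm:xp} makes two expensive guesses: the set $X$ and the heights on it. The next two lemmas bound the number of choices for each in terms of $k$ and $d$. Put
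\[
t_0=d+12L+1,\qquad N=2L^2(4t_0+1),\qquad K=2N+2L .
\]

\begin{lemma}\label{lem:mass}
In a reduced $d$-bounded instance, the sum of $|\mu(ab)|$ over all concave odd pairs is at most $N$.
\end{lemma}
\begin{proof}
Let $X,Y$ be disjoint node sets. Splitting both by parity gives $\mu(X,Y)\ge-2L-4k^2\ge-3L$. If $X'\subseteq X$ and $b\in Y$, then applying this to $(X\setminus X',\{b\})$ and to $(X,Y\setminus\{b\})$ gives
\begin{equation}\label{eq:mono}
\mu(X,Y)\ge\mu(X',\{b\})-6L .
\end{equation}
For $v\in V$, let $X_v$ be the set of proper ancestors of $v$ in $\hat D$, and let $Y_v$ consist of $v$ and its descendants. By (\ref{eq:mu}) and the last claim of Lemma \ref{lem:identity}, $c(uv)=\mu(X_u,Y_v)$ whenever $u\in V$ is a proper ancestor of $v$.

We claim that a node $b$ forms convex pairs with at most $t_0$ of its ancestors. Let these ancestors be $a_1,\dots,a_t$, listed from the top, and assume that $t\ge6L+2$. If $i\ge6L+2$ and $v$ is one of $a_{i+1},\dots,a_t,b$, then (\ref{eq:mono}) with $X'=\{a_1,\dots,a_{6L+1}\}$ gives $c(a_iv)\ge1$. So $a_{6L+2},\dots,a_t$ form a clique of $G$ with $t-6L-1$ vertices. Moreover, for $u=a_{6L+2}$, the graph has an edge $ub$ of weight $c(ub)$. Let $v=p(b)$. The set $X_v\setminus X_u$ contains $a_{6L+2},\dots,a_t$, so
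\[
\Delta(G,D)\ge c(vb)-c(ub)=\mu(X_v\setminus X_u,Y_b)\ge t-12L-1 .
\]
Under either condition in the definition of $d$-boundedness, $t\le t_0$.

Take a maximal family of disjoint concave odd pairs, and let $\nu$ be its size. Two members {\em conflict} if a convex pair has a node in each. By the claim there are at most $2\nu t_0$ conflicts. By Tur\'an's theorem some subfamily $I$ with $|I|\ge\nu/(4t_0+1)$ has no conflicts. Let $A$ and $B$ be its nodes in $U_0$ and $U_1$. Then $-L<\mu(A,B)\le-|I|$, so $\nu\le L(4t_0+1)$.

The $2\nu$ nodes of the family meet every concave odd pair. Since Rule \ref{rule:rect} does not apply, the concave odd pairs at any one node have total absolute value less than $L$. The required sum is therefore at most $2\nu L\le N$.
\end{proof}

To bound the heights we use simultaneous Diophantine approximation, in the spirit of Frank and Tardos \cite{FT}. The {\em range} of a map $y:U\to\mathbb R$ is $\max y-\min y$.

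\begin{lemma}\label{lem:range}
In a reduced $d$-bounded instance, every minimal solution has range less than $R_0=(300K^2)^{3K+1}$.
\end{lemma}
\begin{proof}
Suppose that a minimal solution $h$ has range $R\ge R_0$, and let $\cS$ be the set of pairs it stretches. Call a pair {\em active} if it lies in $\cE\cup\cS$ and has nonzero coefficient. By Lemmas \ref{lem:stretch} and \ref{lem:mass}, the sum of $|\mu(ab)|$ over the active pairs is at most $4k^2+\mu(\cS)+2N\le K$. Define
\[
Q(y,z)=\sum_{ab\text{ active}}\mu(ab)(y(a)-y(b))(z(a)-z(b)),\qquad Q(y)=Q(y,y).
\]
A height function $h'\preceq h$ stretches only pairs of $\cS$. Hence $\gamma(h')=C-Q(h')$, where $C$ is the sum of the active coefficients and $|C|\le K$. In particular, $Q(h)\le K$.

Let $y\preceq h$ have range at most $R-2$. By Lemma \ref{lem:round}, no rounding $h'$ of $y$ is a copy of $h$. So (\ref{eq:min}) gives $Q(h')>C-k\ge-2K$. Lemma \ref{lem:round} also gives $|\Ex\, Q(h')-Q(y)|\le K$ for a random rounding. Therefore $Q(y)\ge-3K$.

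Let $\chi_j$ be the indicator function of the nodes of height greater than $j$. For $|\lambda|\le\frac12$, the preceding paragraph applies to $y=\frac12h+\lambda\chi_j$, and gives
\[
\tfrac14Q(h)+\lambda Q(h,\chi_j)+\lambda^2Q(\chi_j)\ge-3K .
\]
Taking $\lambda=0$ and $\lambda=\pm\frac12$, and using $Q(h),Q(\chi_j)\le K$, we obtain
\begin{equation}\label{eq:grad}
|Q(h)|\le12K,\qquad|Q(h,\chi_j)|\le7K\quad\text{for all }j .
\end{equation}

Let $S$ consist of the nodes of the active pairs, one highest node and one lowest node, so that $|S|\le3K$. Put $P=300K^2$ and $h_0=\min h$. By Dirichlet's theorem there is an integer $q$ with $1\le q\le P^{3K}$ such that $q(h(a)-h_0)/R$ is within $1/P$ of an integer for every $a\in S$. Put $\theta=2q/R\le2/P$ and $y=h-\theta(h-h_0)$. Then $y\preceq h$, and $y$ has range $R-2q\le R-2$. So the rounding $h'$ of $y$ with shift $0$ has $\gamma(h')<k$.

Write $h'=y+e$. By the choice of $q$ we have $|e(a)|\le2/P$ for $a\in S$. Also, $e(a)$ depends only on $h(a)$. Thus on $S$ the map $e$ is a constant plus a combination of at most $3K$ functions $\chi_j$, with coefficients of absolute value at most $4/P$. By (\ref{eq:grad}), $|Q(h,e)|\le84K^2/P$. Since $Q(h')=(1-\theta)^2Q(h)+2(1-\theta)Q(h,e)+Q(e)$,
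\[
|Q(h')-Q(h)|\le\frac{48K}{P}+\frac{168K^2}{P}+\frac{16K}{P^2}<1 .
\]
Both $Q(h')$ and $Q(h)$ are integers. So $\gamma(h')=\gamma(h)\ge k$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:fpt}
Given an integer $d$ and an instance of \atb\ in which $D$ is a DFS tree and $(G,D)$ is $d$-bounded, we can solve the instance in time $O^*(2^{(k+d)^{O(1)}})$.
\end{theorem}
\begin{proof}
Test Rule \ref{rule:even}. If the sum in Lemma \ref{lem:mass} exceeds $N$, then the instance is not reduced, and we answer {\sc Yes}. Otherwise at most $2N$ nodes lie in concave odd pairs. By Lemma \ref{lem:safe}, we can test Rule \ref{rule:rect} by trying all subsets of these nodes.

Suppose that the instance is reduced. Let $X$ consist of $o$, the nodes of even pairs with nonzero coefficient, and the nodes of concave odd pairs. Then $|X|\le2K$ and $\gamma_X=\gamma$. Apply Lemma \ref{lem:cut} to every map $g$ on $X$ with $g(o)=0$ and values of absolute value at most $\min\{n,R_0\}$. By Lemma \ref{lem:range}, this finds a solution if there is one. There are $2^{O(K^2\log K)}$ such maps, and $K=O(k^4(k^2+d))$.
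\end{proof}

We can now answer the question of \cite{CGJM}.

\begin{corollary}\label{cor:pt}
For a connected weighted signed graph $G$, we can decide whether $\beta(G)\ge\pt(G)+\frac k4$ in time $O^*(2^{k^{O(1)}})$.
\end{corollary}
\begin{proof}
Compute a minimum spanning tree $T$ and any DFS tree $D$, and put $d=w(D)-w(T)$. If $d\ge k$, the answer is {\sc Yes} by Corollary \ref{cor:tight}. Otherwise the question is equivalent to the instance $(G,D,k-d)$. Replacing an edge $e$ on the path from $u$ to $v$ in $D$ by the edge $uv$ gives a spanning tree. Hence $\Delta(G,D)\le d<k$, and Theorem \ref{thm:fpt} applies.
\end{proof}

\section{Hardness}\label{sec:hard}

In this section all edges are negative, so the results concern weighted {\sc Max Cut}. We first show that Theorem \ref{thm:xp} is optimal. A set of $t$ nodes whose pairs are all concave contributes only $O(t)$ to $\gamma$ when it is split evenly between two heights that differ by $2$, but costs $\Omega(t^2)$ when it is not split. We arrange that this cost can be recovered only through an independent set of size $\Omega(t^2)$.

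\begin{theorem}\label{thm:hard}
\atb\ is W[1]-hard. Unless ETH fails, it cannot be solved in time $f(k)n^{o(k^2)}$ for any computable $f$. This holds even if all edges are negative, all weights are at most $n^6$, and $D$ is both a DFS tree and a maximum-weight spanning tree.
\end{theorem}
\begin{proof}
We reduce from {\sc Independent Set}: given a graph $H$ on $\{1,\dots,q\}$ and an integer $1\le s\le q$, decide whether $H$ has an independent set of size $s$. This problem is W[1]-hard, and under ETH it has no $f(s)q^{o(s)}$-time algorithm \cite{CHKX,Cygan}. Let $t$ be the largest integer with $t^2<8s$, and put $k=8s-t(t-1)$. Then $t<k\le3t+1$, so $k=O(\sqrt s)$.

Let $n=4(q+t)+5$. Let $D$ be the path $1,2,\dots,n$ rooted at $1$, and let $o=0$. Choose $2(q+t)$ {\em special} nodes in $\{2,\dots,n-2\}$, no two of them consecutive. They are $q$ even nodes $a_1,\dots,a_q$, a set $Z_0$ of $t$ further even nodes, $q$ odd nodes $b_1,\dots,b_q$, and a set $Z_1$ of $t$ further odd nodes. Define $\mu$ as follows.
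\begin{itemize}
\item An even pair has coefficient $-1$ if it lies inside $Z_0$ or inside $Z_1$, and $0$ otherwise.
\item $\mu(a_ib_i)=-1$ for all $i$, and $\mu(a_ib_j)=0$ if $i\ne j$ and $ij\notin E(H)$.
\item Every other odd pair is {\em heavy} and has coefficient $n^4$.
\end{itemize}
The concave pairs have total absolute value less than $n^2$. Let $G$ be the complete graph on $\{1,\dots,n\}$ with weights
\[
w(uv)=\sum_{a<u,\ b\ge v}\mu(ab)\qquad(u<v).
\]
Each sum includes the heavy pair $\{0,n\}$, so $0<w(uv)\le n^6$. By (\ref{eq:mu}), $\mu$ is the function that Lemma \ref{lem:identity} assigns to $(G,D)$. Clearly $D$ is a DFS tree.

For $v\ge u+2$ we have $w(u+1,v)-w(u,v)=\sum_{b\ge v}\mu(ub)$. If $v=n$, this is nonnegative because $n$ is not special. If $v<n$, it is positive because one of $\{u,n-1\}$ and $\{u,n\}$ is heavy. Symmetrically, $w(u,v-1)\ge w(u,v)$. So no edge $uv$ is heavier than an edge on the path from $u$ to $v$, and $D$ is a maximum-weight spanning tree.

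If $I$ is an independent set of size $s$, put $A=\{a_i:i\in I\}$ and $B=\{b_i:i\in I\}$. By (\ref{eq:test}), $\gamma(h_{A,B})=8s-t(t-1)=k$.

Conversely, let $h$ be a solution. We may assume that $h(0)=0$ and $h(1)=1$. The concave pairs contribute less than $n^4$ to $\gamma(h)$, so no heavy pair is stretched. Comparing odd nodes with $0$ and even nodes with $1$, we see that $h=h_{A,B}$ for some $A$ and $B$. If $A$ or $B$ is empty, then (\ref{eq:test}) gives $\gamma(h)\le-t(t-1)+4\lfloor t^2/4\rfloor\le t<k$. So both are nonempty. No pair between them is heavy, and hence $A\subseteq\{a_1,\dots,a_q\}$ and $B\subseteq\{b_1,\dots,b_q\}$. For the same reason $I=\{i:a_i\in A,\ b_i\in B\}$ is independent in $H$. Finally, $\gamma(h)=8|I|-t(t-1)\ge k$ gives $|I|\ge s$.
\end{proof}

For the matching bound, no analogue of Theorem \ref{thm:xp} is possible unless P $=$ NP.

\begin{theorem}\label{thm:matching}
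Given a connected graph $G$ with polynomially bounded positive integer weights and a maximum-weight matching $M$, it is NP-hard to decide whether $G$ has a cut of weight at least $\frac{w(G)}2+\frac{w(M)}2+\frac14$.
\end{theorem}
\begin{proof}
We reduce from {\sc Positive 1-in-3-Sat} \cite{GJ}, with $q\ge3$ variables. Form the equations $z_0+2z_i+z_{q+i}=0$ for $1\le i\le q$, and $z_0+z_i+z_j+z_l=0$ for each clause $\{i,j,l\}$. Consider solutions in $\{-1,0,1\}^{2q+1}$. If $z_0=0$, then $z=0$. If $z_0=-1$, then $z_1,\dots,z_q\in\{0,1\}$, and the clause equations say that this is a satisfying assignment. The case $z_0=1$ is symmetric. So the system has a nonzero solution if and only if the formula is satisfiable.

The columns $\mathbf a_0,\dots,\mathbf a_{2q}$ of the system are distinct, nonzero and nonnegative. Let $C$ be $2q+2$ times their Gram matrix, minus the identity matrix. Then $z^TCz=(2q+2)\|\sum_iz_i\mathbf a_i\|^2-\|z\|^2$. For $z\in\{-1,0,1\}^{2q+1}$, this integer is negative exactly when $z$ is a nonzero solution.

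Let $M$ consist of disjoint edges $u_iv_i$ of weight $C_{ii}$. For $i<j$ with $C_{ij}>0$, add all four edges between $\{u_i,v_i\}$ and $\{u_j,v_j\}$, each of weight $C_{ij}$. The resulting graph $G$ is connected, since $C_{0j}>0$ for all $j$. As the columns are distinct, $C_{ij}\le\frac12(C_{ii}+C_{jj})$. Summing over the edges of any matching shows that $M$ has maximum weight.

For a partition $x$, put $z_i=\frac12(x_{u_i}+x_{v_i})$. Every $z\in\{-1,0,1\}^{2q+1}$ arises in this way. By (\ref{eq:weight}), the cut has weight $\frac{w(G)}2+\frac{w(M)}2-z^TCz$, and the theorem follows.
\end{proof}

\section{Extensions and Open Questions}

The bounds above hold for real weights, but the algorithms need integrality. With rational weights in $[1,2]$, the problem in Corollary \ref{cor:pt} is NP-hard for $k=2$. To see this, let $H$ be a graph with $q$ vertices and $m$ edges, and ask for a cut of size $\frac m2+r$, where $0<r\le\frac m2$. Place $H$ inside $K_{2q+1}$. Give its edges weight $1+\frac1{2m}$ and all other edges weight $1$, and attach a pendant edge of weight $2-\frac{2r}{m}$. Every cut of $H$ extends to a maximum cut of the unweighted clique. So if $H$ has maximum cut $\frac m2+r'$, the new graph exceeds the Poljak-Turz\'{i}k bound by $\frac12+\frac{r'-r}{2m}$.

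We have not obtained a single-exponential algorithm or a polynomial kernel in Theorem \ref{thm:fpt}. Does {\sc Max Cut} above the DFS bound have either, say for weights in $\{1,2\}$? It would also be interesting to know whether height functions can be used for other problems with a Poljak-Turz\'{i}k bound, such as finding a maximum-weight acyclic subgraph of an oriented graph.

\begin{thebibliography}{99}

\bibitem{BM} F. Barahona and A. R. Mahjoub, On the cut polytope. {\em Math. Program.} 36 (1986), 157--173.

\bibitem{CHKX} J. Chen, X. Huang, I. A. Kanj and G. Xia, Strong computational lower bounds via parameterized complexity. {\em J. Comput. Syst. Sci.} 72 (2006), 1346--1367.

\bibitem{CGJM} R. Crowston, G. Gutin, M. Jones and G. Muciaccia, Maximum balanced subgraph problem parameterized above lower bound. {\em Theor. Comput. Sci.} 513 (2013), 53--64. arXiv:1212.6848.

\bibitem{CJM} R. Crowston, M. Jones and M. Mnich, Max-Cut parameterized above the Edwards-Erd\H{o}s bound. {\em Algorithmica} 72 (2015), 734--757.

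\bibitem{Cygan} M. Cygan, F. V. Fomin, \L. Kowalik, D. Lokshtanov, D. Marx, M. Pilipczuk, M. Pilipczuk and S. Saurabh, {\em Parameterized Algorithms}. Springer, 2015.

\bibitem{Edwards} C. S. Edwards, An improved lower bound for the number of edges in a largest bipartite subgraph. In {\em Recent Advances in Graph Theory}, Academia, Prague, 1975, 167--181.

\bibitem{EM} M. Etscheid and M. Mnich, Linear kernels and linear-time algorithms for finding large cuts. {\em Algorithmica} 80 (2018), 2574--2615.

\bibitem{FT} A. Frank and \'E. Tardos, An application of simultaneous Diophantine approximation in combinatorial optimization. {\em Combinatorica} 7 (1987), 49--65.

\bibitem{GJ} M. R. Garey and D. S. Johnson, {\em Computers and Intractability}. Freeman, 1979.

\bibitem{GM} G. Gutin and M. Mnich, A survey on graph problems parameterized above and below guaranteed values. arXiv:2207.12278.

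\bibitem{GY} G. Gutin and A. Yeo, Lower bounds for maximum weighted cut. {\em SIAM J. Discrete Math.} 37 (2023), 1142--1161.

\bibitem{Harary} F. Harary, On the notion of balance of a signed graph. {\em Michigan Math. J.} 2 (1953), 143--146.

\bibitem{Ishikawa} H. Ishikawa, Exact optimization for Markov random fields with convex priors. {\em IEEE Trans. Pattern Anal. Mach. Intell.} 25 (2003), 1333--1336.

\bibitem{LPW} J. Lill, K. Petrova and S. Weber, Linear-time MaxCut in multigraphs parameterized above the Poljak-Turz\'{i}k bound. In {\em Proc. IPEC 2024}. arXiv:2407.01071.

\bibitem{Murota} K. Murota, {\em Discrete Convex Analysis}. SIAM, 2003.

\bibitem{PR} J.-C. Picard and H. D. Ratliff, Minimum cuts and related problems. {\em Networks} 5 (1975), 357--370.

\bibitem{PT} S. Poljak and D. Turz\'{i}k, A polynomial time heuristic for certain subgraph optimization problems with guaranteed worst case bound. {\em Discrete Math.} 58 (1986), 99--104.

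\end{thebibliography}

\end{document}
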